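\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\id{\mathrm{id}}
\def\bb{\mathfrak{b}}

\title{Hamiltonization of Nonholonomic Systems via Their Frequency Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete solution of the nonholonomic Hamilton--Jacobi equation fibers the reduced phase space by invariant manifolds, but it need not integrate the dynamics.
We show that, when these manifolds are tori, nondegeneracy of the frequencies is enough.
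Suppose that the trajectories on each torus share an asymptotic direction, and that this direction separates the tori of an energy level at a linear rate.
Then, near every torus of an open dense set, the system has a smooth invariant measure and becomes Hamiltonian and Liouville integrable after a change of time.
The number of degrees of freedom is arbitrary, and no tensor invariant, small parameter or Diophantine condition is assumed.
For two degrees of freedom we prove more: near any twisting torus, limit cycles are the only obstruction to Hamiltonization.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Motivation}
Chaplygin \cite{Ch} integrated certain nonholonomic systems by changing the time so as to make them Hamiltonian and then solving a Hamilton--Jacobi equation.
Ohsawa, Fernandez, Bloch and Zenkov \cite{OFBZ} connected this method with the nonholonomic Hamilton--Jacobi equation of \cite{ILM,OB}.
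Under a sufficient condition for Hamiltonization, they turned solutions of the first equation into solutions of the second.

This paper concerns the opposite direction: does a complete solution of the nonholonomic equation Hamiltonize and integrate the system?
In Hamiltonian mechanics a complete solution with compact leaves always gives action-angle variables.
In nonholonomic mechanics it only gives invariant manifolds.
Bolsinov, Borisov and Mamaev \cite{BBM12} found a rolling ball whose phase space is foliated by invariant two-tori, some of which carry limit cycles, so that there is no invariant measure.
One would like to know what has to be added to a fibration by invariant tori in order to recover the Liouville--Arnold theorem.

\subsection{Tensor Invariants vs.~Frequencies}
The known answers add a tensor invariant.
One may assume a reducing multiplier \cite{Ch,OFBZ,GM}, an invariant measure in the case of two-tori \cite{Kol,Koz,BBM11}, or commuting symmetry fields \cite{Bog,FG}; see \cite{MS} for a comparison of the last two.
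In the other direction, Poincar\'e's method gives necessary conditions for such invariants in terms of resonant tori \cite{Koz,BBM11}.

We assume only that the motion on each torus has well-defined frequency ratios, and that these vary from torus to torus.
For a single torus such information is too weak: Arnold \cite{Ar} constructed analytic flows with irrational rotation number and no absolutely continuous invariant measure.
Our point is that a nondegenerate \emph{family} of tori is far more rigid than any of its members.

The closest earlier result that we know is due to Parkhe \cite{Pa}.
He showed that a $C^2$ family of circle diffeomorphisms whose rotation number equals the parameter is \emph{topologically} conjugate to the family of rotations.
For Tonelli Hamiltonians without conjugate points, Arcostanzo, Arnaud, Bolle and Zavidovique \cite{AABZ} showed that tori filled by periodic orbits are accumulated by KAM tori.
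We borrow their idea of rescaling near a periodic torus.
They identify the rescaled limit by the Burago--Ivanov theorem, which is unavailable without a variational principle, and we use an induction on the dimension instead.

\subsection{Main Results}
Our main result, Theorem~\ref{thm:main}, is a Liouville--Arnold theorem in which the symplectic form is part of the conclusion.
It applies to any smooth vector field tangent to a fibration by $n$-tori.
If the asymptotic direction exists on each torus and satisfies a Lipschitz form of isoenergetic nondegeneracy, then near every torus of an open dense set the system is a time change of a free particle on a flat torus.
The hypotheses are also necessary, in the sense of Corollary~\ref{cor:iff}.
The conclusion holds on open sets of tori, so it includes resonant and Liouville frequencies.

For two degrees of freedom we can treat each individual torus that satisfies a twist condition.
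Theorem~\ref{thm:two} states that the system is Hamiltonizable near such a torus if and only if the nearby tori have no limit cycles.
The twist condition is automatic for complete solutions on a toral shape space.
Thus the obstruction found in \cite{BBM12} is the only one there.

The results have two limitations.
For $n\ge3$ we do not know whether the open dense set is the whole family.
Also, our multiplier may depend on the momenta and our symplectic form need not be the canonical one.
Example~\ref{ex:chap} shows that a multiplier of Chaplygin's type cannot be expected.

\subsection{Outline}
Section~\ref{sec:setting} describes the setting.
Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:two} treats two degrees of freedom.
Section~\ref{sec:rec} passes from the reduced to the full dynamics for translational symmetry, and Section~\ref{sec:ex} gives examples.
Two local results used along the way are proved in Appendix~\ref{sec:app}.
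Throughout, ``smooth'' means $C^\infty$ and $\T^n=\R^n/\Z^n$.

\section{Complete Solutions and Regular Tori}\label{sec:setting}
\subsection{Chaplygin Systems and Complete Solutions}
We follow the notation of \cite{OFBZ}.
A Chaplygin system on $Q$ with symmetry group $G$ reduces to a vector field $\bar X$ on $T^*\bar Q$, where $\bar Q=Q/G$ has dimension $n\ge2$.
It is defined by
\[
 i_{\bar X}\bar\Omega^{\rm nh}=d\bar H,\qquad \bar\Omega^{\rm nh}=\bar\Omega-\Xi .
\]
Here $\bar\Omega$ is the canonical form, and $\Xi$ pairs the momentum map with the curvature of the constraints.
The form $\bar\Omega^{\rm nh}$ is nondegenerate but in general not closed.

The $G$-invariant solutions of the nonholonomic Hamilton--Jacobi equation are the horizontal lifts of the one-forms $\bar\gamma$ on $\bar Q$ with
\begin{equation}\label{eq:HJ}
 \bar H\circ\bar\gamma=E,\qquad d\bar\gamma+\bar\gamma^*\Xi=0 .
\end{equation}
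These equations say that the graph of $\bar\gamma$ lies in an energy level and is Lagrangian for $\bar\Omega^{\rm nh}$.
Hence $\bar X$ is tangent to the graph.
A \emph{complete solution} is a smooth fibration of an open set by such submanifolds.
We allow them to be multivalued over $\bar Q$, as happens in separation of variables, and we assume that they are tori.

Only their invariance will be used.
So from now on $X$ is a smooth nowhere-vanishing vector field of the form
\begin{equation}\label{eq:family}
 \dot\theta=X(b,\mu,\theta),\qquad \dot b=0,\qquad\dot\mu=0,\qquad \theta\in\T^n,
\end{equation}
where $(b,\mu)$ ranges over an open set $B\subset\R^{n-1}\times\R^l$ and $\mu_1=E$ is the energy.
For a Chaplygin system $l=1$.
Allowing $l>1$ covers more general nonholonomic systems with further first integrals.

\subsection{Regular Tori and Hamiltonization}
\begin{definition}
A torus of the family \eqref{eq:family} is \emph{regular} if near it there are a smooth function $f>0$ and new angles $\theta$, depending smoothly on $(b,\mu)$, such that $X/f=\omega(b,\mu)\cdot\partial_\theta$ and $b\mapsto\omega/|\omega|$ is a local diffeomorphism into $\mathbb S^{n-1}$.
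\end{definition}

The regular tori form an open subset of $B$.

\begin{proposition}\label{prop:ham}
Near a regular torus there are coordinates $(\theta,I,\mu_2,\dots,\mu_l)$ with $I\in\R^n$, and a function $f>0$, such that the tori are the level sets of $(I,\mu_2,\dots,\mu_l)$ and
\[
 E=\tfrac12|I|^2+\mathrm{const},\qquad X/f=I\cdot\partial_\theta .
\]
\end{proposition}

\begin{proof}
Choose $E_*$ below the energy of the torus, put $I=\sqrt{2(E-E_*)}\,\omega/|\omega|$, and multiply $f$ by $|\omega|/|I|$.
\end{proof}

Thus $X/f$ is Hamiltonian for the form $\sum d\theta_i\wedge dI_i$, with the original energy as Hamiltonian.
If $l>1$, this defines a Poisson structure with Casimirs $\mu_2,\dots,\mu_l$.
The tori are the graphs of $dW$ for the complete solution $W=I\cdot\theta$ of the ordinary Hamilton--Jacobi equation, and $X$ preserves the measure with density $1/f$.

Conversely, suppose that some $X/f$ is Hamiltonian and isoenergetically nondegenerate, with the given tori as Liouville tori.
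Then these tori are regular by the Liouville--Arnold theorem.

\section{Hamiltonization in Any Number of Degrees of Freedom}\label{sec:main}
\subsection{The Frequency Criterion}
Let $\varphi_t$ be the flow, and let $\Delta_t(\theta)=\int_0^tX\circ\varphi_\tau(\theta)\,d\tau\in\R^n$ be the displacement of a trajectory in the universal cover.

\begin{theorem}[Hamiltonization from Frequencies]\label{thm:main}
Suppose that the system \eqref{eq:family} satisfies the following conditions.
\begin{enumerate}
\item[\bf I.] For each $(b,\mu)\in B$ there is $\nu(b,\mu)\in\mathbb S^{n-1}$ such that every trajectory on this torus has $|\Delta_t|\to\infty$ and $\Delta_t/|\Delta_t|\to\nu(b,\mu)$ as $t\to+\infty$.
\item[\bf II.] There is $\kappa>0$ such that $|\nu(b,\mu)-\nu(b',\mu)|\ge\kappa|b-b'|$ for all $(b,\mu),(b',\mu)\in B$.
\end{enumerate}
Then the regular tori form an open dense subset of $B$.
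\end{theorem}

Both conditions hold near a regular torus, so we obtain the following.

\begin{corollary}[Necessary and Sufficient Condition]\label{cor:iff}
The regular tori are dense if and only if every nonempty open subset of $B$ contains a nonempty open subset on which Conditions~{\rm I} and {\rm II} hold.
\end{corollary}

We will deduce the theorem from a version without change of time, in which $b$ has $n$ components.
The induction requires slightly more general fibers.
Let $N$ be a closed connected oriented $n$-manifold with a smooth map $a:N\to\T^n$ of degree $\pm1$.
For a vector field $X$ on $N$ put $\Delta_t=\int_0^t da(X)\circ\varphi_\tau\,d\tau$.
For $m\in\Z^n$ and $q\in\N$, we call $X$ \emph{$(m,q)$-periodic} if $\varphi_q=\id$ and $\Delta_q\equiv m$.
This depends only on the homotopy class of $a$.

A smooth family $X_{b,\mu}$ of vector fields on $N$, with $b\in\R^n$, is \emph{linearizable} at a parameter value if, for nearby parameters, a smooth family of diffeomorphisms $N\to\T^n$ homotopic to $a$ carries $X_{b,\mu}$ to a constant field $\omega(b,\mu)$ with $\det\partial_b\omega\neq0$.
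When $N=\T^n$ we take $a=\id$.

\begin{theorem}\label{thm:lin}
Let $X_{b,\mu}$ be a smooth family of vector fields on $\T^n$, parametrized by an open subset of $\R^n\times\R^l$.
Suppose that $\Delta_t(\theta)/t$ converges for every $\theta$, as $t\to+\infty$, to a limit $\omega(b,\mu)$ independent of $\theta$.
Suppose also that $|\omega(b,\mu)-\omega(b',\mu)|\ge\kappa|b-b'|$ with $\kappa>0$.
Then the family is linearizable on an open dense set of parameters.
\end{theorem}

\subsection{Periodicity of Resonant Tori}
We need two lemmas.
The first is a standard fact about circle actions.

\begin{lemma}\label{lem:circle}
Let $X$ be $(m,q)$-periodic on $N$.
If $m=0$, then $X=0$.
If $m$ is a nonzero multiple of the last basis vector $e_n$, then $N=N'\times\T^1$ in such a way that $X$ is a constant multiple of $\partial_s$, where $s\in\T^1$.
Moreover $a$ is homotopic to $(x',s)\mapsto(a'(x'),s)$, where $a':N'\to\T^{n-1}$ has degree $\pm1$.
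In the same cases, $\varphi_t=\id$ whenever $tm/q\in\Z^n$.
\end{lemma}

\begin{proof}
Replace $a$ by the homotopic map $a+q^{-1}\int_0^q(\Delta_t-tm/q)\,dt$.
Then $a\circ\varphi_t=a+tm/q$.
The maps $\varphi_t$ with $tm/q\in\Z^n$ preserve $a$ and form a finite cyclic group or a circle.

Suppose that this group contains an element $\psi\neq\id$ of prime order $p$.
Its fixed set has positive codimension, so some regular value of $a$ has no fixed point in its preimage.
The map $\psi$ permutes this preimage freely and preserves local degrees.
Hence $p$ divides $\deg a$, a contradiction.

So the group is trivial, which proves the first and last claims.
For the second, take $N'=a_n^{-1}(0)$ and use the flow to identify $N$ with $N'\times\T^1$.
\end{proof}

Any nonzero $m$ becomes a multiple of $e_n$ after a change of basis of $\Z^n$.

\begin{lemma}\label{lem:per}
Under the hypotheses of Theorem~\ref{thm:lin}, the map $(b,\mu)\mapsto(\omega(b,\mu),\mu)$ is a homeomorphism onto an open set.
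If $\omega(b,\mu)=m/q$, then $X_{b,\mu}$ is $(m,q)$-periodic.
\end{lemma}

\begin{proof}
Take parameters $p_j\to p$, times $t_j\to\infty$ and arbitrary points $\theta_j$.
Every weak limit $\sigma$ of the time averages along these orbit segments is invariant for $X_p$.
By dominated convergence, $\int X_p\,d\sigma=\lim_t\int(\Delta_t/t)\,d\sigma=\omega(p)$.
Hence $\Delta_{t_j}(p_j,\theta_j)/t_j\to\omega(p)$.
It follows that $\omega$ is continuous and that $\Delta_t/t\to\omega$ uniformly on compact sets.
Invariance of domain gives the first claim.

Let $\omega(b_*,\mu)=m/q$, and fix a closed ball around $b_*$.
On this ball $\omega(\cdot,\mu)$ is injective, so it has degree $\pm1$ at $m/q$.
Take $j\in\N$ large.
By uniform convergence, for every $\theta$ the map $b\mapsto\Delta_{jq}(b,\mu,\theta)/(jq)$ also takes the value $m/q$ in the ball.
For such a $b$ the point $\theta$ is periodic with mean velocity $m/q$.
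Thus $\omega(b,\mu)=m/q$, and so $b=b_*$.
Since $\theta$ was arbitrary, $X_{b_*,\mu}$ is $(jm,jq)$-periodic.
By the last claim of Lemma~\ref{lem:circle}, it is $(m,q)$-periodic.
\end{proof}

\subsection{From Periodic Tori to Angle Variables}
The next proposition is the core of the proof.
Its hypothesis passes to the limit when we magnify a neighborhood of a periodic torus, and the limit has a circle symmetry by which we can reduce.

\begin{proposition}\label{prop:ind}
Let $n\ge1$ and $l\ge0$.
Let $X_{b,\mu}$ be a smooth family of vector fields on $N$, parametrized by an open subset of $\R^n\times\R^l$.
Let $O\subset\R^n\times\R^l$ be nonempty and open.
Let $(\omega,\mu)\mapsto(\bb(\omega,\mu),\mu)$ be a continuous map from $O$ to the parameter set that is uniformly Lipschitz in $\omega$.
Suppose that $X_{\bb(m/q,\mu),\mu}$ is $(m,q)$-periodic whenever $(m/q,\mu)\in O$.
Then the family is linearizable at $(\bb(\omega,\mu),\mu)$ for some $(\omega,\mu)\in O$.
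\end{proposition}

\begin{proof}
We use induction on $n$.

\smallskip\noindent\emph{Step 1: The limit family.}
Choose $(\omega_0,\mu_0)\in O$ with $\omega_0=m_0/q_0\neq0$ rational, and put $b_0=\bb(\omega_0,\mu_0)$.
By Lemma~\ref{lem:circle} we may assume that $N=N'\times\T^1$, that $a=(a',s)$, and that $X_{b_0,\mu_0}$ is a nonzero multiple of $\partial_s$.

Let $F_{b,\mu}$ be the time-$q_0$ map.
Since $F_{b_0,\mu_0}=\id$, the derivative
\[
 V_\beta=\partial_bF_{b_0,\mu_0}\cdot\beta,\qquad\beta\in\R^n,
\]
is a vector field on $N$ that depends linearly on $\beta$.
Differentiating $F_*X=X$ with respect to $b$ gives $[V_\beta,\partial_s]=0$.

Choose $0<\tau_j\le j^{-2}$ so small that $|\bb(\omega,\mu_0+\tau_j\hat\mu)-\bb(\omega,\mu_0)|\le j^{-2}$ for $|\hat\mu|\le1$ and all $\omega$ in a fixed neighborhood of $\omega_0$.
Put
\[
 G_j(\beta,\hat\mu)=\bigl(F_{b_0+\beta/j,\;\mu_0+\tau_j\hat\mu}\bigr)^j,\qquad
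 \bb_j(u,\hat\mu)=j\Bigl[\bb\Bigl(\omega_0+\frac{u}{jq_0},\,\mu_0+\tau_j\hat\mu\Bigr)-b_0\Bigr].
\]
In local charts the map being iterated is $\id+V_\beta/j+O(j^{-2})$, with all derivatives in the point and in $(\beta,\hat\mu)$.
By the convergence of Euler's method, $G_j$ tends to the time-one map of $V_\beta$ in $C^\infty$ on compact sets, parameters included.
Summing the increments of $a$ shows also that $\Delta_{jq_0}-jm_0$ tends to the time-one displacement of $V_\beta$.

The maps $\bb_j(\cdot,0)$ are uniformly Lipschitz and vanish at $0$.
After passing to a subsequence, $\bb_j(u,\hat\mu)$ therefore converges uniformly on compact sets to a Lipschitz map $\bb_\infty(u)$ defined on all of $\R^n$.
At $\beta=\bb_j(m/q,\hat\mu)$ the original field is $(jqm_0+m,\,jqq_0)$-periodic, and in particular $G_j^q=\id$.
In the limit we obtain:
\begin{equation}\label{eq:limper}
 V_{\bb_\infty(m/q)}\ \text{is $(m,q)$-periodic for all } m\in\Z^n,\ q\in\N .
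\end{equation}

\smallskip\noindent\emph{Step 2: Linearization of the limit.}
Write $V_\beta=V'_\beta+g_\beta\,\partial_s$, where $V'_\beta$ is a vector field and $g_\beta$ a function on $N'$.
Let $\beta_*=\bb_\infty(e_n)$.
By \eqref{eq:limper} the field $V'_{\beta_*}$ is $(0,1)$-periodic, so it vanishes by Lemma~\ref{lem:circle}.
Then \eqref{eq:limper} gives $g_{\beta_*}\equiv1$.
In linear coordinates $\beta=(\beta',\beta_n)$ with $\beta_*=(0,1)$ we thus have
\[
 V_\beta=V'_{\beta'}+(g_{\beta'}+\beta_n)\,\partial_s .
\]
We claim that $V_\beta$ is linearizable at $\bb_\infty(u_1)$ for some $u_1$.
If $n=1$, then $V_\beta=\beta\,\partial_s$ and the claim is clear.

Let $n\ge2$, and let $\bb'(u')$ be the $\beta'$-component of $\bb_\infty(u',0)$.
By \eqref{eq:limper}, the family $V'_{\beta'}$ and the map $\bb'$ satisfy the hypotheses of the proposition in dimension $n-1$.
So $V'$ is linearizable at some $\bb'(u_1')$.
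We use its frequency $c'$ as a parameter in place of $\beta'$, and obtain
\[
 V_\beta=c'\cdot\partial_{\theta'}+\bigl(g(c',\theta')+\beta_n\bigr)\partial_s .
\]
For rational $u'=m'/q$ near $u_1'$, Eq.~\eqref{eq:limper} with $m=(m',0)$ shows two things.
The frequency at $\bb'(u')$ is $c'=u'$, and $\int_0^qg(c',\theta'+tc')\,dt$ is independent of $\theta'$.
Lemma~\ref{lem:div} then gives a smooth $S$ with $c'\cdot\partial_{\theta'}S=g-g_0(c')$, where $g_0$ is the mean of $g$.
In the angles $\theta=(\theta',s-S)$ the field $V_\beta$ is the constant $c=(c',g_0(c')+\beta_n)$.
This proves the claim with $u_1=(u_1',0)$.

\smallskip\noindent\emph{Step 3: Return to the original family.}
Use the angles $\theta$ and the parameter $c$ of Step~2.
By \eqref{eq:limper} and continuity, $c(\bb_\infty(u))=u$ near $u_1$.
Fix a small ball $D$ around $(u_1,0)$ in the variables $(c,\hat\mu)$.
Lift $G_j$ to $\R^n$ by following the flow, and subtract $jm_0$.
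The new angles are homotopic to $a$, so by Step~1 this lift has the form
\[
 \theta\mapsto\theta+c+v_j(c,\hat\mu,\theta),\qquad v_j\to0\ \text{ in } C^\infty(D\times\T^n).
\]
For large $j$ and every $(m/q,\hat\mu)\in\frac34D$, the parameter $(c(\bb_j(m/q,\hat\mu)),\hat\mu)$ lies in $D$.
There the $q$-th iterate of the lift is $\id+m$.
Proposition~\ref{prop:local} therefore applies for large $j$.
On $\frac14D$ it conjugates $G_j$ smoothly to the translations by a vector $\varrho(c,\hat\mu)$ with $\det\partial_c\varrho\neq0$.

For a dense set of parameters this translation has dense orbits.
It preserves $X$, so $X$ is a constant field for these parameters, and by continuity for all parameters in $\frac14D$.
Its frequency is $(jm_0+\varrho)/(jq_0)$, which is nondegenerate.
Finally, $(c(\bb_j(u_1,0)),0)$ lies in the interior of $\frac14D$ for large $j$.
This proves the proposition with $(\omega,\mu)=(\omega_0+u_1/(jq_0),\mu_0)$.
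\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Restrict the family to any nonempty open set of parameters, and let $\bb$ be the inverse of the frequency map.
By Lemma~\ref{lem:per}, Proposition~\ref{prop:ind} applies.
So the parameters at which the family is linearizable are dense, and they clearly form an open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a torus, with direction $\nu_0$.
We first normalize the time by Schwartzman's averaging argument \cite{Sc}.
Each point of the torus has a time $t>0$ with $\nu_0\cdot\Delta_t>1$, and by compactness these times can be taken bounded.
Concatenating orbit segments, we find $T>0$ such that $f=\nu_0\cdot\Delta_T/T$ is positive on this torus and hence near it.
We have
\[
 f=\nu_0\cdot X+X[U],\qquad U=\frac1T\int_0^T\nu_0\cdot\Delta_t\,dt .
\]
So the displacement for $X/f$ satisfies $\nu_0\cdot\Delta_t=t+O(1)$, as well as $|\Delta_t|=O(t)$.
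Condition~I now gives $\nu_0\cdot\nu>0$ and $\Delta_t/t\to\nu/(\nu_0\cdot\nu)$ on all nearby tori.

Consider the family $\lambda X/f$ with parameters $(b,\lambda)\in\R^n$ and $\mu$, where $\lambda$ is near $1$.
Its mean velocity is $\omega=\lambda\nu/(\nu_0\cdot\nu)$.
Both $\lambda=\nu_0\cdot\omega$ and $\nu=\omega/|\omega|$ are Lipschitz functions of $\omega$, so Condition~II yields the hypothesis of Theorem~\ref{thm:lin}.
If this family is linearizable at $(b,\lambda,\mu)$, then the torus $(b,\mu)$ is regular, because $\omega\mapsto(\lambda,\nu)$ is a local diffeomorphism.
Hence regular tori accumulate at the torus that we fixed.
\end{proof}

\section{Two Degrees of Freedom}\label{sec:two}
\subsection{Limit Cycles as the Only Obstruction}
Let $n=2$.
A \emph{limit cycle} is a closed trajectory that is the forward or backward limit set of another trajectory.
By the Poincar\'e--Bendixson theorem, a torus without limit cycles has either no closed trajectory or only closed trajectories.

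In this section we assume that there are angles $(x,y)$ with $\dot x>0$.
Such angles exist near any torus without Reeb components \cite{Kn}, and so near any torus without limit cycles.
Let $P_{b,\mu}:\R\to\R$ be the lifted return map to $\{x=0\}$, and let $\rho(b,\mu)$ be its rotation number.

\begin{definition}
The torus $(b,\mu)$ is \emph{twisting} if $\partial_b(P_{b,\mu}^{\,j})$ vanishes nowhere for some $j\in\N$.
\end{definition}

\begin{theorem}\label{thm:two}
Let $n=2$.
\begin{enumerate}
\item[(i)] For a twisting torus the following are equivalent:
{\rm(a)} it is regular;
{\rm(b)} $X$ preserves a smooth volume form near it;
{\rm(c)} no torus near it carries a limit cycle.
\item[(ii)] If, for every $\mu$, the function $b\mapsto\rho(b,\mu)$ is not constant on any interval, then the regular tori form an open dense set.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:graphs}
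Consider a Chaplygin system with $\bar Q=\T^2$ and a complete solution of \eqref{eq:HJ} by graphs, at energies above the maximum of the potential.
All of its tori are regular if and only if none of them carries a limit cycle.
\end{corollary}

\begin{proof}
Regular tori have no limit cycles.
Conversely, assume that there are no limit cycles, and use the projection to $\bar Q$ to define $\theta$.
At fixed position and energy, $b\mapsto X$ is an immersion into an ellipse centered at the origin.
So $X$ and $\partial_bX$ are everywhere independent.
In angles $(x,y)$ chosen independently of the parameters near a given torus, this means $\partial_b(dy/dx)\neq0$.
The variational equation then gives $\partial_bP\ne0$, and Theorem~\ref{thm:two}(i) applies.
\end{proof}

\subsection{Families of Circle Maps}
We recall the facts that we need from \cite{He,Yo}.
Let $P$ be a lift of a smooth circle diffeomorphism with irrational rotation number, whose convergents are $p_k/q_k$.
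Put $m_k(y)=|P^{q_k}(y)-y-p_k|$ and $M_k=\max m_k$.
Let $J$ be the interval between $0$ and $P^{q_k}(0)-p_k$.

By Denjoy's theory, $M_k\to0$ and the intervals $P^j(J)$, $0\le j<q_{k+1}$, have disjoint interiors modulo $1$.
The distortion of $P^j$ on $J$ is bounded for $j\le q_{k+1}$, uniformly in $k$.
Yoccoz \cite{Yo} proved that
\begin{equation}\label{eq:yoccoz}
 |\log DP^{q_k}|\le CM_k^{1/2},\qquad
 |D\log DP^j(y)|\le \frac{CM_k^{1/2}}{m_k(y)}\quad(0\le j\le q_{k+1}).
\end{equation}
Finally, if the rotation number is Diophantine, then $P$ is smoothly conjugate to a rotation by the Herman--Yoccoz theorem.

\begin{proposition}\label{prop:circle}
Let $P_{b,\mu}$ be a smooth family of lifts of circle diffeomorphisms, defined near $(b_0,\mu_0)$, with $\partial_bP>0$.
Assume that
\begin{equation}\label{eq:star}
 \text{for all integers $q,m$, if $P_{b,\mu}^{\,q}-m$ has a fixed point, then it is the identity.}
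\end{equation}
Then near $(b_0,\mu_0)$ the family is smoothly conjugate to a family of rotations, and $\partial_b\rho\ne0$.
\end{proposition}

\begin{proof}
For a family of circle maps close to $\theta\mapsto\theta+c$, property \eqref{eq:star} implies the periodicity hypothesis of Proposition~\ref{prop:local}.
This follows from the intermediate value theorem applied to the rotation number.
We reduce to such a family in two ways.

\smallskip\noindent\emph{Rational case.}
Let $\rho(b_0,\mu_0)=m/q$ and $F=P^q-m$.
Then $F_{b_0,\mu_0}=\id$ and $V=\partial_bF_{b_0,\mu_0}$ is a positive vector field.
Choose a coordinate on the circle in which $V$ is constant.
The $j$-th iterate of $F$ at the parameter $(b_0+c/(jV),\mu_0+\hat\mu/j^2)$ tends to $\theta\mapsto\theta+c$ in $C^\infty$, and it satisfies \eqref{eq:star}.
By Proposition~\ref{prop:local} it is smoothly conjugate to a nondegenerate family of rotations when $j$ is large.
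The map $P$ commutes with these rotations, which are irrational for a dense set of parameters.
So $P$ becomes a rotation too.

\smallskip\noindent\emph{Irrational case.}
In this part, $P$ without subscripts denotes $P_{b_0,\mu_0}$.
Let $k\to\infty$ through the indices for which $\delta=P^{q_k}(0)-p_k>0$.
Put $y_j=P^j(0)$ and $\delta_j=\delta\,DP^j(0)$ for $0\le j\le q_{k+1}$.
By the facts above, $\sum\delta_j\le C$ and $\delta_j\le CM_k$.
The Cauchy--Schwarz inequality gives
\[
 \Lambda:=\sum_{j<q_{k+1}}\frac{\partial_bP(y_j)}{\delta_{j+1}}\ge C^{-1}q_{k+1}^2 .
\]
Set $b=b_0+\sigma/\Lambda$ and $\mu=\mu_0+\hat\mu/\Lambda^2$.
By Taylor's formula,
\begin{equation}\label{eq:step}
 \frac{P_{b,\mu}(y_j+\delta_j\xi)-y_{j+1}}{\delta_{j+1}}=\xi+a_j\xi^2+t_j\sigma+r_j,
 \qquad a_j=\frac{\delta_jP''(y_j)}{2P'(y_j)},\quad t_j=\frac{\partial_bP(y_j)}{\Lambda\delta_{j+1}} .
\end{equation}
Here $t_j>0$ and $\sum t_j=1$.
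In any $C^r$ norm on a bounded set of $(\xi,\sigma,\hat\mu)$ we have $\|r_j\|=O(\delta_j^2+1/\Lambda)$, so $\sum\|r_j\|\to0$.

The partial sums $A_j=\sum_{i<j}a_i$ equal $\frac12\delta\,D\log DP^j(0)$.
They are $O(M_k^{1/2})$ by \eqref{eq:yoccoz}.
Use the coordinate $\eta=\xi/(1+A_j\xi)$ at the $j$-th step.
The map $\xi\mapsto\xi/(1-a_j\xi)$ then becomes the identity.
So \eqref{eq:step} becomes $\eta\mapsto\eta+t_j\sigma$, up to an error of $C^r$ norm $O(\|r_j\|+a_j^2+t_jM_k^{1/2})$.
The sum of these errors tends to zero.
Hence the composition of the first $j$ maps \eqref{eq:step} is $\xi+\sigma\sum_{i<j}t_i+o(1)$ in $C^r$, uniformly in $j\le q_{k+1}$.

Consider the commuting maps $U=P_{b,\mu}^{\,q_k}-p_k$ and $W=P_{b,\mu}^{\,q_{k+1}}-p_{k+1}$ in the coordinate $\xi=y/\delta$.
By \eqref{eq:yoccoz}, $\delta_{q_k}/\delta$ and $\delta_{q_{k+1}}/\delta$ tend to $1$.
Also $U^{-1}(0)<W(0)<0$ at $(b_0,\mu_0)$.
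Along a subsequence we therefore have
\[
 U\to\xi+1+T\sigma,\qquad W\to\xi-\alpha+\sigma
\]
in $C^\infty$ on bounded sets, with constants $T,\alpha\in[0,1]$.

Restrict to $|\sigma|\le\frac12$ and $|\hat\mu|\le1$, and use the coordinate $z=\xi/(1+T\sigma)$.
By \eqref{eq:star}, $U$ has no fixed point on $\R$ when $k$ is large.
Take a smooth compactly supported $\chi\ge0$ with $\sum_{i\in\Z}\chi(z+i)=1$, and put
\[
 \psi(z)=\frac{\sum_i\chi(U^iz)\,(U^iz-i)}{\sum_i\chi(U^iz)} .
\]
Then $\psi\circ U=\psi+1$, and $\psi\to\id$ in $C^\infty$ on bounded sets.
So $\psi$ is a diffeomorphism of $\R$ for large $k$, and $G=\psi W\psi^{-1}$ is a lift of a circle diffeomorphism.
It tends to $z\mapsto z+c$, where
\[
 c=\frac{\sigma-\alpha}{1+T\sigma},\qquad \frac{dc}{d\sigma}=\frac{1+\alpha T}{(1+T\sigma)^2}>0 .
\]

Since $p_kq_{k+1}-p_{k+1}q_k=\pm1$, the maps $U$ and $W$ generate the same group as $P_{b,\mu}$ and $y\mapsto y+1$.
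In particular $G$ inherits \eqref{eq:star}.
Fix a large $k$ and apply Proposition~\ref{prop:local}.
For parameters near $(b_0,\mu_0)$ we obtain a smooth family of coordinates on $\R$ in which $U$ and $W$, and hence the whole group, act by translations.
After a rescaling, these coordinates conjugate $P_{b,\mu}$ to rotations.
The rotation number of $G$ is $(q_{k+1}\rho-p_{k+1})/(q_k\rho-p_k)$, so $\partial_b\rho\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i) Proposition~\ref{prop:ham} shows that (a) implies (b).
An invariant volume induces an invariant area on each torus, so (b) implies (c) by Poincar\'e recurrence.

Assume (c).
Then \eqref{eq:star} holds for $P$ and its iterates.
After replacing $b$ by $-b$ if necessary, Proposition~\ref{prop:circle} applies to some iterate $P^j$.
As before, $P$ commutes with the resulting rotations and so becomes a rotation itself.
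Thus $h\circ P=h+\rho$ for a smooth family $h$ of circle diffeomorphisms, and $\partial_b\rho\ne0$.
On the trajectory through $(0,y_0)$ define $\tilde y=h(y_0)+\rho x$.
Then $(x,\tilde y)$ are angles, and $X/\dot x=\partial_x+\rho\,\partial_{\tilde y}$.
This is (a).

(ii) We first show that twisting tori are dense.
Fix $\mu$ and an interval of values of $b$.
If $\rho(b)$ is Diophantine, choose a coordinate in which $P_b$ is a rotation.
Then $j^{-1}\partial_b(P^j)$ converges uniformly at this parameter to $\tau=\int_0^1\partial_bP\,dy$.
If $\tau\ne0$, the torus is twisting.
If $\tau=0$, then $\rho'(b)=0$ (compare \cite{Br,He}), because for every $j$
\[
 \limsup_{b'\to b}\frac{|\rho(b')-\rho(b)|}{|b'-b|}\le\frac1j\max|\partial_b(P^j)| .
\]
The set of points at which a real function has derivative zero has an image of measure zero.
The Diophantine values of the continuous nonconstant function $\rho$ have positive measure.
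So $\tau\ne0$ occurs in the interval.

Near a twisting torus we may assume $\partial_b(P^j)>0$.
Suppose that a nearby torus has a limit cycle, with rotation number $m/q$.
Then $P^{jq}-jm-\id$ has a zero but does not vanish identically.
It therefore takes both signs for all $b$ in some adjacent interval, and $\rho=m/q$ on that interval.
This contradicts the hypothesis.
By (i), every twisting torus is regular.
\end{proof}

\section{Reconstruction of the Full Dynamics}\label{sec:rec}
A question raised at the end of \cite{OFBZ} is when integrability of the reduced dynamics extends to the full dynamics.
For the translation groups that appear in the examples of that paper, periodic tori again give the answer.
Let $Q=\bar Q\times\R^d$, with constraints $\dot z+A(\dot{\bar q})=0$ for an $\R^d$-valued one-form $A$ on $\bar Q$.

\begin{proposition}\label{prop:rec}
Near a regular torus the following are equivalent.
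\begin{enumerate}
\item[(a)] There is a smooth function $S$ on the reduced phase space such that, in the new time, $z-S$ moves with a constant velocity that depends only on the torus.
\item[(b)] On each periodic torus, the geometric phase $\oint A$ is the same for all closed trajectories.
\end{enumerate}
\end{proposition}

\begin{proof}
In the coordinates and time of Proposition~\ref{prop:ham}, the full system reads $\theta'=I$, $z'=g(I,\theta)$.
All trajectories on a periodic torus have the same period, so (a) implies (b).
Conversely, (b) gives the hypothesis of Lemma~\ref{lem:div} with $c=I$.
That lemma provides $S$ with $(z-S)'=g_0(I)$.
\end{proof}

\section{Examples}\label{sec:ex}
\begin{example}[Regular tori without a Chaplygin multiplier]\label{ex:chap}
Let $w=w(x+y)$ be a positive nonconstant function of period one.
On $Q=\T^2\times\R^2$ impose the constraints $\zeta_1=\zeta_2=0$, where
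\[
 \zeta_1=\dot z_1+\frac{\sin2\pi x}{2\pi}\,\dot y,\qquad \zeta_2=\dot z_2-\frac{\cos2\pi x}{2\pi}\,\dot y .
\]
Take the Lagrangian
\[
 L=\frac12\Bigl(\dot x^2+\frac{\dot y^2}{w^2}\Bigr)+\frac{w'\dot y}{w^3}\,(\zeta_1\cos2\pi x+\zeta_2\sin2\pi x)+\frac M2(\zeta_1^2+\zeta_2^2),
\]
with $M$ so large that it is positive definite.
This is a Chaplygin system with $G=\R^2$.
Its reduced equations are $\ddot x=0$ and $\frac{d}{dt}(\dot y/w)=0$.
Hence the graphs
\[
 (\dot x,\dot y)=\sqrt{2E}\,(\cos b,\;w\sin b)
\]
are invariant.
They form a complete solution, because an invariant surface in an energy level on which $\bar X\ne0$ is Lagrangian for $\bar\Omega^{\rm nh}$.

Put $u=x+y$, so that $\dot u=\sqrt{2E}\,(\cos b+w(u)\sin b)$.
For $0<b<\pi/2$ we have $\dot u>0$, and the return map to $\{u=0\}$ is a rotation.
These tori are regular by Corollary~\ref{cor:graphs}.
For $\min w<-\cot b<\max w$ the function $\dot u$ changes sign, and the torus has limit cycles.
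A multiplier on $\bar Q$ in the sense of \cite{OFBZ} would give a smooth invariant volume on all of $T^*\bar Q$.
So no such multiplier exists.
\end{example}

\begin{example}[The twist condition is needed]
Let $\dot x=1$ and $\dot y=b\,(b^2+\sin^2\pi y)$.
There are no limit cycles, and $\rho=b|b|\sqrt{1+b^2}$ is strictly increasing.
When $\rho$ is irrational, every invariant density on the torus is proportional to $(b^2+\sin^2\pi y)^{-1}$.
The ratio of its maximum to its minimum is unbounded as $b\to0$, so the torus $b=0$ is not regular.
Thus Theorem~\ref{thm:two}(i) fails without the twist condition, and the exceptional set in Theorem~\ref{thm:two}(ii) can be nonempty.
\end{example}

\begin{example}[Nondegeneracy is needed]
Let the flow on every torus be the same suspension of one of Arnold's circle diffeomorphisms \cite{Ar} with irrational rotation number and singular invariant measure.
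Condition~I holds, but no torus is regular.
\end{example}

\section{Conclusion and Future Work}
A complete solution with toral leaves Hamiltonizes a nonholonomic system on an open dense set as soon as its frequency ratios exist and are nondegenerate.
The invariant measure, the multiplier and the symplectic form can then be deduced from the asymptotics of the trajectories.
Our proof gives their existence and not closed formulas for them.

The following questions remain open.
\begin{itemize}
\item \emph{Exceptional tori.} Under Conditions~I and II, is every torus regular?
\item \emph{Topological nondegeneracy.} For $n\ge3$, can Condition~II be replaced by injectivity of $b\mapsto\nu$? For $n=2$ it can, by Theorem~\ref{thm:two}(ii).
\item \emph{Non-Abelian reconstruction.} Is there an analogue of Proposition~\ref{prop:rec} for groups such as $SO(3)$?
\end{itemize}

\appendix
\section{Two Local Results}\label{sec:app}
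We write $g_k$ for the $k$-th Fourier coefficient of $g$ in $\theta$, and $\|\cdot\|_r$ for the $C^r$ norm in all variables, parameters included.

\begin{lemma}\label{lem:div}
Let $g(c,\theta)$ be smooth for $c$ in a ball of $\R^n$ and $\theta\in\T^n$.
Suppose that $\int_0^qg(c,\theta+tc)\,dt$ is independent of $\theta$ whenever $c=m/q$ is rational.
Then on the concentric ball of half the radius there is a smooth $S$ with $c\cdot\partial_\theta S=g-g_0$.
\end{lemma}

\begin{proof}
Let $k\ne0$.
The hypothesis gives $g_k=0$ at the rational points of the hyperplane $k\cdot c=0$, and so on its whole intersection with the ball.
Put $S_k=g_k/(2\pi i\,k\cdot c)$.
Where the distance to the hyperplane is less than a quarter of the radius, we write $g_k$ as the integral of its normal derivative.
Elsewhere the divisor is bounded below by a multiple of $|k|$.
In both cases $\|S_k\|_r\le C_r\|g_k\|_{r+1}$, with the second norm taken on the ball of three quarters of the radius.
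These norms decay faster than any power of $|k|$.
\end{proof}

The nonlinear version is proved by a Newton scheme.
As in R\"ussmann's theorem on normal forms \cite{Ru}, we divide by the small divisors regarded as functions of the parameters.
As in Moser's theorem on commuting circle maps \cite{Mo}, the solvability conditions hold only up to an error of higher order.
For a ball $D$, we write $tD$ for the concentric ball with $t$ times the radius.

\begin{proposition}\label{prop:local}
Given $n\ge1$, $l\ge0$ and $0<R\le1$, there are $r_0\in\N$ and $\eta_0>0$ with the following property.
Let $D\subset\R^n\times\R^l$ be a closed ball of radius $R$, and let
\[
 F_{c,\mu}(\theta)=\theta+c+v(c,\mu,\theta),\qquad v\in C^\infty(D\times\T^n,\R^n),\qquad\|v\|_{r_0}\le\eta_0 .
\]
Suppose that, whenever $(m/q,\mu)\in\frac34D$, there is $c$ with $(c,\mu)\in D$ and $F_{c,\mu}^{\,q}=\id+m$.
Then on $\frac14D$ a smooth family of diffeomorphisms close to the identity conjugates $F_{c,\mu}$ to the translation by a smooth $\varrho(c,\mu)$ with $\det\partial_c\varrho\neq0$.
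\end{proposition}

\begin{proof}
If $F_{c,\mu}^{\,q}=\id+m$, then
\begin{equation}\label{eq:sum}
 qc-m+\sum_{i<q}v(c,\mu,F^i\theta)=0,\qquad\text{and so}\qquad |c-m/q|\le\|v\|_0 .
\end{equation}
Let $D(t)$ be the concentric ball of radius $t$.
Put $d_j=2^{-j}R/64$, $R_0=3R/4$ and $R_{j+1}=R_j-8d_j$, so that $R_j\downarrow R/2$.
Define
\[
 \eta_j=\eta_0^{(6/5)^j},\qquad K_j^{\,n+2}=\eta_j^{-1/100}.
\]
We construct conjugate families $F_j=\id+c+v_j$ on $D(R_j)$ with $\|v_j\|_1\le\eta_j$ and the following property.
\begin{itemize}
\item[$(P_j)$] If $(m/q,\mu)\in D(R_j-d_j)$, then $F_j^{\,q}=\id+m$ at some $(c,\mu)\in D(R_j)$.
\end{itemize}
For $j=0$ this follows from \eqref{eq:sum}.
In Steps 1--3 we drop the index $j$ from $F,v,d,\eta,K$.
The number $\eta_0$ is so small that $K\eta^{1/2}$ is much less than $d$ at every stage.
Constants depend only on $n,l,R$ and the indicated order $r$.

\smallskip\noindent\emph{Step 1: Resonant coefficients are small.}
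We claim that
\begin{equation}\label{eq:res}
 |v_k(c,\mu)|\le CK\eta^{3/2}\quad\text{if }\ 0<|k|\le K,\ \ k\cdot c\in\Z,\ \ (c,\mu)\in D(R_j-3d).
\end{equation}
Choose $q\in[\eta^{-1/2},2\eta^{-1/2}]$ divisible by the greatest common divisor of the entries of $k$.
The integer solutions $m$ of $k\cdot m=q\,k\cdot c$ form a nonempty coset of a lattice that contains all vectors $k_ie_{i'}-k_{i'}e_i$.
So there is a solution with $|m/q-c|\le nK\eta^{1/2}$.

By $(P_j)$ and \eqref{eq:sum}, $F^q=\id+m$ at some $(c_*,\mu)$ with $|c_*-m/q|\le\eta$.
There $|F^i\theta-\theta-im/q|\le2\eta q$ for $i\le q$.
Hence \eqref{eq:sum} gives
\[
 qc_*-m+\sum_{i<q}v(c_*,\mu,\theta+im/q)=O(\eta^2q^2).
\]
Since $k\cdot m/q\in\Z$, the $k$-th Fourier coefficient of the left side is $q\,v_k(c_*,\mu)$.
Thus $|v_k(c_*,\mu)|\le C\eta^{3/2}$.
Passing from $c_*$ to $c$ changes $v_k$ by at most $C\eta\cdot K\eta^{1/2}$, which proves \eqref{eq:res}.

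\smallskip\noindent\emph{Step 2: The linearized equation.}
Extend $v$ to all parameters by an operator bounded in every $C^r$.
Convolve in all variables with a kernel of width $1/K$ whose Fourier transform equals $1$ near the origin and has small compact support.
We obtain $g$ with $g_k=0$ for $|k|>K$ and
\[
 \|g\|_r\le C_r\|v\|_r,\qquad\|g\|_{r+1}\le C_rK\|v\|_r,\qquad\|v-g\|_0\le C_rK^{-r}\|v\|_r .
\]
Let $\chi$ be an even smooth function supported in $(-1,1)$ with $\chi(0)=1$.
Let $\pi_{k,p}$ be the orthogonal projection onto the hyperplane $k\cdot c=p$.
For $k\neq0$ put
\[
 \varepsilon_k(c,\mu)=\sum_{p\in\Z}\chi\Bigl(\frac{k\cdot c-p}{d}\Bigr)g_k(\pi_{k,p}c,\mu),\qquad
 w_k=\frac{g_k-\varepsilon_k}{e^{2\pi ik\cdot c}-1}.
\]
The numerator of $w_k$ vanishes wherever the denominator does.
The real functions $\varepsilon$ and $w$ with these coefficients and zero mean satisfy
\begin{equation}\label{eq:coh}
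 w(\theta+c)-w(\theta)=g-g_0-\varepsilon .
\end{equation}

To estimate $w$, use the norms $[u]_r=\max_{i\le r}|k|^{r-i}\|u\|_i$.
Up to the factor $|k|^r$, these are the $C^r$ norms in the variables $|k|(c,\mu)$.
In those variables the denominator has simple zeros and bounded derivatives, uniformly in $k$.
Therefore
\[
 [w_k]_r\le C_r[g_k-\varepsilon_k]_{r+1}\le C_rd^{-r-1}[g_k]_{r+1}\le C_rd^{-r-1}\|g\|_{r+1}.
\]
We sum over the $O(K^n)$ modes and use \eqref{eq:res}.
On $D(R_j-4d)$ this gives
\begin{equation}\label{eq:w}
 \|w\|_r\le C_rd^{-r-1}K^{n+1}\|v\|_r,\qquad
 \|\varepsilon\|_0\le CK^{n+1}\eta^{3/2}+C_rK^{n-r}\|v\|_r .
\end{equation}

\smallskip\noindent\emph{Step 3: The new family.}
By \eqref{eq:w}, $\|w\|_1$ is small, so $H=\id+w$ is a diffeomorphism.
Introduce the new parameter $c'=c+g_0(c,\mu)$.
The image of $D(R_j-4d)$ under this change contains $D(R_{j+1})$.
Write $F_{j+1}=H^{-1}FH=\id+c'+v_{j+1}$.
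A parameter given by $(P_j)$ has $|c'-m/q|\le C\eta<d_{j+1}$, so $(P_{j+1})$ holds.

From $HF_{j+1}=FH$ and \eqref{eq:coh} we get
\[
 v_{j+1}=(v\circ H-v)+(v-g)+\varepsilon+\bigl(w(\cdot+c)-w\circ F_{j+1}\bigr).
\]
The first term is at most $C\eta\|w\|_0$, and the last is at most $C\|w\|_1(\eta+\|v_{j+1}\|_0)$.
Together with \eqref{eq:w}, this gives the first of the following inequalities.
The second follows from \eqref{eq:w} and the tame estimates for composition and inversion \cite{Ha}.
\begin{align}
 \|v_{j+1}\|_0&\le Cd^{-2}K^{n+1}\eta^{3/2}+C_rK^{n-r}\|v\|_r,\label{eq:low}\\
 \|v_{j+1}\|_r&\le C_rd^{-r-1}K^{n+1}\|v\|_r .\label{eq:high}
\end{align}

\smallskip\noindent\emph{Step 4: Convergence.}
Take $r_0=201(n+2)$.
Take $\eta_0$ so small that $K_j$ exceeds the factors $Cd_j^{-2}$ and $C_{r_0}d_j^{-r_0-1}$ for all $j$.
Since $\sum_{i<j}(6/5)^i\le5(6/5)^j$, Eq.~\eqref{eq:high} gives
\[
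 \|v_j\|_{r_0}\le\prod_{i<j}\eta_i^{-1/100}\le\eta_j^{-1/20},
\]
and the same holds for $j+1$.
Then \eqref{eq:low} gives $\|v_{j+1}\|_0\le\eta_j^{1.49}+\eta_j^{1.95}\le\eta_j^{1.4}$.
By interpolation,
\[
 \|v_{j+1}\|_1\le C\|v_{j+1}\|_0^{1-1/r_0}\|v_{j+1}\|_{r_0}^{1/r_0}\le\eta_j^{1.2}=\eta_{j+1}.
\]
This closes the induction.

For an arbitrary $r$, the inequality $C_rd_j^{-r-1}\le K_j$ holds for all large $j$.
So $\|v_j\|_r=O(\eta_j^{-1/20})$ as $j\to\infty$.
Interpolation between the orders $0$ and $2r$ gives $\|v_j\|_r=O(\eta_j^{0.47})$.
By \eqref{eq:w}, the $j$-th change of angles and parameters differs from the identity by $O(\eta_j^{0.4})$ in every $C^r$.

The compositions of these changes therefore converge in $C^\infty(\frac12D\times\T^n)$.
The limit preserves $\mu$ and is $C^1$-close to the identity, so it is an embedding whose image contains $\frac14D\times\T^n$.
It conjugates the translations $\theta\mapsto\theta+c$ to the given family.
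\end{proof}

\end{document}
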